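\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{preview}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}
  {\par\medskip}

\title{Steiner Points and the Generalized Circumradius:\\
a Counterexample to Morgan's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morgan conjectured that at most $2^d$ edges can meet at a {\em Steiner point}
of a shortest network in a $d$-dimensional normed space. We disprove this,
exhibiting Steiner points of degree $17$ in dimension four and of degree $66$
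in dimension six. The networks are shown to be shortest by comparison with the
{\em generalized circumradius} for a simplex kernel, which satisfies the
triangle inequality for {\em diversities}. Our examples lie in the spaces
whose unit ball is the projection of a cube along its diagonal, and we
determine the largest degree of a Steiner point in each of these spaces. We
also show that a terminal can have degree $2^d+2$ in every dimension $d\geq 2$.
\end{abstract}

Let $S$ be a finite subset of a $d$-dimensional normed space $X$. A {\em
Steiner minimal tree} for $S$ is a tree of least total length among those whose
vertices lie in $X$ and include $S$. We write $\sigma(S)$ for its length. The
vertices in $S$ are {\em terminals} and the others are {\em Steiner points}.
For the Euclidean norm at most three edges meet at a vertex, but other norms
allow many more. Let $s(X)$ be the largest degree of a Steiner point, and
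$v(X)$ the largest degree of a terminal, over all Steiner minimal trees in $X$.

If some unit vectors are at mutual distance $2$, then the star joining them to
the origin is a Steiner minimal tree for them \cite{FLM}. The vertices of the
cube therefore give a Steiner point of degree $2^d$ in $\ell_\infty^d$. No set
of equidistant points in a $d$-dimensional normed space is larger than this
\cite{Petty}. Morgan \cite{Morgan92,Morgan98} conjectured that no other
configuration does better either, that is,
\begin{equation} \label{eq:morgan}
s(X) \leq 2^d \quad \mbox{for every $d$-dimensional normed space $X$;}
\end{equation}
see \cite{Swanepoel07,Swanepoel18} for this formulation and its history. The
conjecture holds in the plane \cite{Swanepoel00}. It also holds for
differentiable norms, where $s(X) \leq d+1$ by a theorem of Lawlor and Morgan
\cite{LawlorMorgan}. For arbitrary norms, Swanepoel \cite{Swanepoel05} bounded
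all degrees by $O(2^d d^2 \log d)$.

We show that the conjecture is false. Let $Z_d$ be the quotient of $\R^{d+1}$
by the constant vectors, with norm
\[ \|x\| = \max_i x_i - \min_i x_i. \]
Its unit ball is a hexagon when $d=2$ and a rhombic dodecahedron when $d=3$.

\begin{preview}{thm:counter}
Let $d \geq 2$ and $k = \lfloor d/2 \rfloor + 1$. Some Steiner minimal tree in
$Z_d$ has a Steiner point of degree $\binom{d+2}{k} - k$. In particular,
$s(Z_4) \geq 17 > 2^4$ and $s(Z_6) \geq 66 > 2^6$.
\end{preview}

The spaces $Z_d$ were proposed by Cieslik \cite{Cieslik} as candidates for the
largest degree of a terminal. The closest earlier work is that of Swanepoel
\cite{Swanepoel07}, who used subdifferential calculus and a theorem from
extremal set theory \cite{DKS} to prove that $v(Z_d) = \binom{d+2}{k}$. His
star joins the origin to the indicator vectors of all subsets of
$\{1,\ldots,d+1\}$ of the two middle sizes. It does not contradict
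\eqref{eq:morgan}, because it stops being shortest once the origin is no longer
a terminal. We prove that after deleting $k$ suitable edges the star is
shortest even then. Our argument also gives a short proof of Swanepoel's lower
bound.

The main tool comes from the work of Bryant, Huber, Moulton and Tupper
\cite{BHMT} on the generalized circumradius
\[ R(A,K) = \inf\{\lambda \geq 0 : A \subseteq \lambda K + z
   \mbox{ for some } z\} \]
with respect to a convex body $K$. They show that $R(\cdot,K)$ is a diversity
in the sense of \cite{BT12}, so that it is subadditive on sets which intersect,
and they give a formula for it when $K$ is a simplex. Steiner length is the
largest diversity having given values on pairs \cite{BT14}. We can therefore
bound $\sigma(S)$ from below by mapping $X$ into a space with a simplex kernel,
checking that no distance increases, and evaluating the formula on the image of
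$S$. The possible shapes of a competing tree never have to be considered.

Next we show that the construction cannot be improved within $Z_d$.

\begin{preview}{thm:exact}
Let $d \geq 2$ and $k = \lfloor d/2 \rfloor + 1$. Then
$s(Z_d) = \binom{d+2}{k} - k$.
\end{preview}

Consequently $Z_d$ violates \eqref{eq:morgan} exactly when $d=4$ or $d=6$. We
do not decide whether other norms violate it when $d=3$, $d=5$ or $d \geq 7$.
For terminals, however, the same method beats the cube in every dimension. As
far as we know, $2^d$ was the largest degree previously obtained for
$d \geq 7$.

\begin{preview}{thm:terminal}
For every $d \geq 2$ there is a $d$-dimensional normed space $X$ with
$v(X) \geq 2^d+2$.
\end{preview}

\section{Trees and the generalized circumradius}

In this section we set out the lower bound used in all of our constructions.
Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, let
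$K = -\conv(0,e_1,\ldots,e_m)$, and write $\delta(A) = R(A,K)$. Parts (a) and
(b) below are from \cite{BHMT}. We include the short proofs for this kernel.

\begin{prop} \label{prop:simplex}
Let $A,B$ be non-empty finite subsets of $\R^m$.
\begin{enumerate}
\item[(a)] $\displaystyle \delta(A) = \sum_{i=1}^m \max_{a \in A} a_i
  - \min_{a \in A} \sum_{i=1}^m a_i$.
\item[(b)] If $A \subseteq B$ then $\delta(A) \leq \delta(B)$. If
  $A \cap B \neq \emptyset$ then $\delta(A \cup B) \leq \delta(A) + \delta(B)$.
\item[(c)] $\displaystyle \delta(\{a,b\}) = \max_{I \subseteq \{1,\ldots,m\}}
  \Big| \sum_{i \in I} (a_i - b_i) \Big|$ for all $a,b \in \R^m$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We have $A \subseteq \lambda K + z$ if and only if every $a \in A$
satisfies $a_i \leq z_i$ for all $i$ and $\sum_i (z_i - a_i) \leq \lambda$. The
best choice is $z_i = \max_{a \in A} a_i$.

(b) Monotonicity follows from the definition. For the second claim, translate
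so that $0 \in A \cap B$. By (a), $\delta$ is the sum of the maxima of $m+1$
linear functions. Each of these maxima is non-negative on $A$ and on $B$, and
the larger of two non-negative numbers is at most their sum.

(c) Translate so that $b=0$. By (a), $\delta(\{a,0\})$ is the larger of
$\sum_i \max\{a_i,0\}$ and $\sum_i \max\{-a_i,0\}$.
\end{proof}

Call a map $\Phi$ from a normed space $X$ to $\R^m$ {\em non-expansive} if
$\delta(\{\Phi(x),\Phi(y)\}) \leq \|x-y\|$ for all $x,y \in X$.

\begin{prop} \label{prop:tree}
If $\Phi: X \to \R^m$ is non-expansive then $\sigma(S) \geq \delta(\Phi(S))$
for all non-empty finite $S \subseteq X$.
\end{prop}
\begin{proof}
By monotonicity it suffices to show that a tree with vertex set $V$ has length
at least $\delta(\Phi(V))$. This is clear when $|V|=1$. Otherwise let $x$ be a
leaf and $y$ its neighbour. Proposition~\ref{prop:simplex}(b) gives
\[ \delta(\Phi(V)) \leq \delta(\Phi(V \setminus \{x\}))
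   + \delta(\{\Phi(x),\Phi(y)\})
   \leq \delta(\Phi(V \setminus \{x\})) + \|x-y\|, \]
and the claim follows by induction.
\end{proof}

Bounds of this kind have appeared in other forms. For linear $\Phi$,
Proposition~\ref{prop:tree} corresponds to the paired calibrations of
\cite{LawlorMorgan}. For graphs, it corresponds to the simplex-embedding
relaxation of Chakrabarty, Devanur and Vazirani \cite{CDV}. What we add is a
piecewise linear choice of $\Phi$ suited to $Z_d$.

\section{Labelling level sets}

We now give a combinatorial condition under which a star in $Z_d$ is shortest.
Put $n=d+1$ and $[n] = \{1,\ldots,n\}$. For $A \subseteq [n]$ let $\one_A$ be
the image in $Z_d$ of the indicator vector of $A$. The non-empty proper subsets
of $[n]$ give distinct unit vectors. For a family $\cF$ of such subsets, put
$S_\cF = \{\one_A : A \in \cF\}$.

A {\em maximal chain} is a sequence
$\emptyset = C_0 \subset C_1 \subset \cdots \subset C_n = [n]$ with $|C_j|=j$.
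Given a real-valued function $f$ on subsets of $[n]$ with
$f(\emptyset) = f([n]) = 0$, define
\[ \hat f(x) = \int_{-\infty}^{\infty} f(\{i : x_i > t\}) \, dt. \]
This is the Choquet integral, or Lov\'asz extension \cite{Lovasz83}, of $f$.
Adding a constant vector to $x$ does not change it, so it is a function on
$Z_d$. It depends linearly on $f$, and $\hat f(\one_A) = f(A)$.

\begin{lem} \label{lem:lipschitz}
Suppose that, for every maximal chain, the non-zero terms of the sequence
$f(C_0),\ldots,f(C_n)$ are consecutive and are either all $1$ or all $-1$. Then
$|\hat f(x) - \hat f(y)| \leq \|x-y\|$ for all $x,y \in Z_d$.
\end{lem}
\begin{proof}
Let $\pi$ be a permutation of $[n]$ and put $C_j = \{\pi(1),\ldots,\pi(j)\}$.
On the closed cone $x_{\pi(1)} \geq \cdots \geq x_{\pi(n)}$ we have
\[ \hat f(x) = \sum_{j=1}^{n-1} (x_{\pi(j)} - x_{\pi(j+1)}) f(C_j). \]
By assumption the sum telescopes, so on this cone $\hat f$ is either zero or of
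the form $x_p - x_q$ for fixed $p,q$. Since $|u_p - u_q| \leq \|u\|$ for all
$u$, the inequality holds when $x$ and $y$ lie in a common cone. In general,
divide the segment from $x$ to $y$ into finitely many segments, each contained
in one cone, and add the resulting inequalities.
\end{proof}

A {\em labelling} for $\cF$ assigns a label from $\cF$ to some of the non-empty
proper subsets of $[n]$, in such a way that each member of $\cF$ is labelled by
itself. The labelling is {\em admissible} if, along every maximal chain,
\begin{enumerate}
\item[(L1)] the labelled sets are consecutive, and
\item[(L2)] among the labelled sets, the label changes at most once.
\end{enumerate}
A label $P$ is {\em isolated} if no maximal chain carries both $P$ and a
different label.

\begin{thm} \label{thm:label}
Let $\cF$ be a family of at least two non-empty proper subsets of $[n]$ which
has an admissible labelling.
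\begin{enumerate}
\item[(a)] We have $\sigma(S_\cF \cup \{0\}) = |\cF|$.
\item[(b)] If some label is isolated then $\sigma(S_\cF) = |\cF|$.
\end{enumerate}
\end{thm}
\begin{proof}
The star joining $0$ to $S_\cF$ has length $|\cF|$, so only the lower bounds
need proof. For (a) put $\epsilon_A = 1$ for all $A \in \cF$. For (b) do the
same, except that $\epsilon_P = -1$ for one isolated label $P$. Define
\[ f_A(C) = \begin{cases} \epsilon_A & \mbox{if $C$ has label $A$,} \\
   0 & \mbox{otherwise,} \end{cases} \]
and let $\Phi : Z_d \to \R^{\cF}$ be the map with coordinates $\hat f_A$,
$A \in \cF$.

We claim that $\Phi$ is non-expansive. Let $\cI \subseteq \cF$ and put
$f = \sum_{A \in \cI} f_A$. Along a maximal chain, $f$ is non-zero exactly on
the sets whose label belongs to $\cI$. These sets are consecutive by (L1) and
(L2). The non-zero values are all $1$ or all $-1$, because a label with
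negative sign does not share a chain with any other label. Hence, by
Lemma~\ref{lem:lipschitz},
\[ \Big| \sum_{A \in \cI} \big( \hat f_A(x) - \hat f_A(y) \big) \Big|
   \leq \|x-y\|. \]
The claim now follows from Proposition~\ref{prop:simplex}(c).

We have $\Phi(0)=0$ and $\Phi(\one_A) = \epsilon_A e_A$ for $A \in \cF$. In
case (a), Propositions~\ref{prop:tree} and~\ref{prop:simplex}(a) give
\[ \sigma(S_\cF \cup \{0\}) \geq
   \delta\big( \{0\} \cup \{e_A : A \in \cF\} \big) = |\cF|. \]
In case (b), the image of $S_\cF$ consists of $-e_P$ and the vectors $e_A$ with
$A \neq P$. On this set the coordinate indexed by $P$ has maximum $0$, every
other coordinate has maximum $1$, and the sum of the coordinates has minimum
$-1$. Therefore
\[ \sigma(S_\cF) \geq \delta(\Phi(S_\cF)) = (|\cF|-1) - (-1) = |\cF|.
   \qedhere \]
\end{proof}

\section{Steiner points of large degree}

Write $\cL_j$ for the family of $j$-element subsets of $[n]$. In this section
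and the next,
\[ k = \lfloor d/2 \rfloor + 1 = \lceil n/2 \rceil
   \quad \mbox{and} \quad
   M = |\cL_{k-1}| + |\cL_k| = \binom{d+2}{k}. \]

\begin{thm} \label{thm:counter}
Let $d \geq 2$ and $k = \lfloor d/2 \rfloor + 1$. Some Steiner minimal tree in
$Z_d$ has a Steiner point of degree $\binom{d+2}{k} - k$. In particular,
$s(Z_4) \geq 17 > 2^4$ and $s(Z_6) \geq 66 > 2^6$.
\end{thm}
\begin{proof}
Since $n \geq 3$ we have $1 \leq k-1 < k \leq n-1$. Fix $P \in \cL_k$, and
obtain $\cF$ from $\cL_{k-1} \cup \cL_k$ by deleting the $k$ subsets of $P$ of
size $k-1$. Then $|\cF| = M-k$.

Label each member of $\cF$ by itself and leave all other sets unlabelled. In a
maximal chain only $C_{k-1}$ and $C_k$ can be labelled, so (L1) and (L2) hold.
If $C_k = P$ then $C_{k-1}$ is one of the deleted sets, so $P$ is isolated. By
Theorem~\ref{thm:label}(b), the star joining $0$ to $S_\cF$ is a Steiner
minimal tree for $S_\cF$. Its centre is not in $S_\cF$, and is therefore a
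Steiner point of degree $M-k$. Finally, $\binom{6}{3} - 3 = 17$ and
$\binom{8}{4} - 4 = 66$.
\end{proof}

Concretely, the seventeen terminals in $Z_4$ correspond to the subsets of
$\{1,2,3,4,5\}$ of size two or three other than $\{1,2\}$, $\{1,3\}$ and
$\{2,3\}$. If no sets are deleted, Theorem~\ref{thm:label}(a) recovers the
bound $v(Z_d) \geq M$ of \cite{Swanepoel07}.

\section{The largest degree in $Z_d$}

In this section we prove the matching upper bound. As in \cite{Swanepoel07},
the first step is to pass from a vertex of a tree to a family of sets. The {\em
comparability graph} of a family joins two members when one contains the other.

\begin{lem} \label{lem:reduce}
Suppose that a Steiner minimal tree in $Z_d$ has a Steiner point of degree
$m \geq 2$. Then there is a family of $m$ subsets of $[n]$ which contains no
chain of three sets and whose comparability graph is disconnected.
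\end{lem}
\begin{proof}
Translate the Steiner point to $0$ and let $y_1,\ldots,y_m$ be its neighbours.
No connected graph containing these neighbours is shorter than
$\sum_i \|y_i\|$, since it could replace the edges at $0$.

Let $A_i$ be the set of coordinates at which $y_i$ is largest, and let $\cF$ be
the family of these sets. Each $A_i$ is non-empty and proper, and
$\|y_i - \eta \one_{A_i}\| = \|y_i\| - \eta$ for all small $\eta>0$. Take a
Steiner minimal tree for $\eta S_\cF$ and join $\eta \one_{A_i}$ to $y_i$ for
each $i$. Comparing lengths gives
\[ \sum_{i=1}^m \|y_i\| \leq \eta\, \sigma(S_\cF)
   + \sum_{i=1}^m (\|y_i\| - \eta), \]
so $\sigma(S_\cF) \geq m$. As $\sigma(S_\cF) \leq |\cF| \leq m$, we conclude
that $|\cF| = m$.

Distinct comparable members of $\cF$ give points at distance $1$. If the
comparability graph were connected, a spanning tree of it would give
$\sigma(S_\cF) \leq m-1$, a contradiction.

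Now suppose that $A \subset B \subset C$ are distinct members of $\cF$. The
segments $[\one_A,\one_C]$ and $[0,\one_B]$ both have length $1$. Their
midpoints differ by $\frac12 \one_{A \cup (C \setminus B)}$, which has norm
$\frac12$. Thus $0,\one_A,\one_B,\one_C$ can be connected with total length at
most $\frac52$. Joining the other $m-3$ points to $0$ gives
$\sigma(S_\cF) \leq m - \frac12$, again a contradiction.
\end{proof}

To bound the size of such a family we use three classical results.
\begin{enumerate}
\item[(i)] The subsets of $[n]$ can be partitioned into chains, each of which
  consists of one set of every size from $j$ to $n-j$, for some $j$
  \cite{BTK}.
\item[(ii)] The vertex connectivity of a connected edge-transitive graph equals
  its minimum degree \cite{Watkins}.
\item[(iii)] If a family of $j$-element sets has $\binom{x}{j}$ members, where
  $x \geq j$ is real, then at least $\binom{x}{j-1}$ sets of size $j-1$ are
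  contained in a member. This is Lov\'asz's form of the Kruskal--Katona theorem
  \cite[Problem 13.31]{Lovasz79}.
\end{enumerate}
We also need an elementary estimate. For a family $\cA$, let $\partial_r \cA$
be the family of $r$-element sets contained in some member of $\cA$.

\begin{lem} \label{lem:shadow}
Let $2r \geq n$, and let $\cA$ be a non-empty antichain of subsets of $[n]$,
each of size greater than $r$. Then $|\partial_r \cA| \geq |\cA| + r$.
\end{lem}
\begin{proof}
First suppose that all members have the same size $j>r$, and fix
$A_0 \in \cA$. Every other member has at least $j-1$ subsets of size $j-1$
which are not contained in $A_0$. A set of size $j-1$ lies in at most
$n-j+1 \leq j-1$ members, so at least $|\cA|-1$ distinct sets arise in this
way. Counting also the $j$ subsets of $A_0$ of size $j-1$, we obtain
\[ |\partial_{j-1} \cA| \geq |\cA| + j - 1. \]

In general, replace the members of largest size $j$ by all their subsets of
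size $j-1$. None of these subsets is already a member, and the result is again
an antichain. By the case just proved, its size has increased by at least
$j-1 \geq r$. Repeating this step eventually produces $\partial_r \cA$.
\end{proof}

\begin{prop} \label{prop:extremal}
Let $n \geq 3$, and let $\cF$ be a family of subsets of $[n]$ which contains no
chain of three sets and whose comparability graph is disconnected. Then
$|\cF| \leq M-k$.
\end{prop}
\begin{proof}
Put $r = \lfloor n/2 \rfloor + 1$ and $N = \binom{n}{r}$. Thus $r=k$ when $n$
is odd and $r=k+1$ when $n$ is even. Call a set {\em central} if its size is
between $n-r$ and $r$ inclusive. There are three cases.

\medskip
\noindent {\em Case 1: some member of $\cF$ is not central.}
Taking complements if necessary, we may assume that the family $\cF^+$ of
members of size greater than $r$ is non-empty. Let $\cF^0$ consist of the
central members and $\cF^-$ of the remaining ones.

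For $U \in \cL_r$, let $h(U)$ be the largest number of sets in a chain of
members of $\cF$ which properly contain $U$. Let $\cA_1$ be the family of
maximal members of $\cF^+$ and put $\cA_2 = \cF^+ \setminus \cA_1$. Both are
antichains, and $\cA_1$ is non-empty. We have $h \geq 1$ on $\partial_r \cA_1$
and $h = 2$ on $\partial_r \cA_2$, so Lemma~\ref{lem:shadow} gives
\[ \sum_{U \in \cL_r} h(U) \geq |\partial_r \cA_1| + |\partial_r \cA_2|
   \geq |\cF^+| + r. \]
For $W \in \cL_{n-r}$ define $h'(W)$ in the same way, using proper subsets of
$W$. The same argument, applied to complements, gives
$\sum_W h'(W) \geq |\cF^-|$.

By (i) there are $N$ disjoint chains, each consisting of one set of every size
from $n-r$ to $r$. They cover $\cL_{n-r}$ and $\cL_r$, and for either parity of
$n$ they miss exactly $M-2N$ central sets. If such a chain $\Gamma$ runs from
$W$ up to $U$, then
\[ h'(W) + |\cF \cap \Gamma| + h(U) \leq 2, \]
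because $\cF$ has no chain of three sets. Summing over the $N$ chains and
allowing for the missed sets, we obtain
$|\cF^-| + |\cF^0| + |\cF^+| + r \leq M$. Hence $|\cF| \leq M-r \leq M-k$.

\medskip
\noindent {\em Case 2: $\cF$, or the family of its complements, is contained in
$\cL_{k-1} \cup \cL_k$.}
The comparability graph of $\cL_{k-1} \cup \cL_k$ has $M$ vertices, is
connected, and is edge-transitive under permutations of $[n]$. Its degrees are
$k$ and $n-k+1 \geq k$. By (ii), at least $k$ vertices must be removed to
disconnect it, so $|\cF| \leq M-k$.

\medskip
\noindent {\em Case 3: neither of the above holds.}
Then $n=2k$ with $k \geq 2$, all members of $\cF$ are central, and both
$\cA = \cF \cap \cL_{k+1}$ and $\cB = \cF \cap \cL_{k-1}$ are non-empty. Taking
complements if necessary, assume that $|\cA| \geq |\cB|$. Here
$M = \binom{2k}{k} + N$. Put
\[ c = \binom{2k}{k} - N = \frac{1}{k+1}\binom{2k}{k} = \frac{N}{k}. \]
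This is the $k$th Catalan number, so $c \geq k$.

Let $\cA' = \partial_k \cA$, and let $\cB'$ be the family of $k$-element sets
containing a member of $\cB$. No set in $\cA' \cap \cB'$ belongs to $\cF$, and
therefore
\begin{equation} \label{eq:deficit}
M - |\cF| \geq N - |\cA| - |\cB| + |\cA' \cap \cB'|.
\end{equation}
If $|\cA| \leq \binom{2k-1}{k+1} = \frac{k-1}{2k} N$, then the right-hand side
is at least $N/k = c \geq k$, as required.

Otherwise $|\cA| = \binom{x}{k+1}$ for some real $x \in [2k-1,2k]$, and (iii)
gives
\[ |\cA'| - |\cA| \geq \binom{x}{k} - \binom{x}{k+1}
   = \binom{x}{k} \frac{2k+1-x}{k+1}. \]
On $[2k-1,2k]$ the last expression is a product of positive affine functions of
$x$, so it is log-concave. It equals $c$ at both endpoints, and hence
$|\cA'| - |\cA| \geq c$. Applying Lemma~\ref{lem:shadow} to the complements of
the members of $\cB$, with $k$ in place of $r$, gives $|\cB'| - |\cB| \geq k$.
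Since $|\cA' \cap \cB'| \geq |\cA'| + |\cB'| - \binom{2k}{k}$, inequality
\eqref{eq:deficit} yields
\[ M - |\cF| \geq (|\cA'| - |\cA|) + (|\cB'| - |\cB|) - c \geq k. \qedhere \]
\end{proof}

\begin{thm} \label{thm:exact}
Let $d \geq 2$ and $k = \lfloor d/2 \rfloor + 1$. Then
$s(Z_d) = \binom{d+2}{k} - k$.
\end{thm}
\begin{proof}
The lower bound is Theorem~\ref{thm:counter}. The upper bound follows from
Lemma~\ref{lem:reduce} and Proposition~\ref{prop:extremal}.
\end{proof}

\begin{cor}
For $d \geq 2$, we have $s(Z_d) > 2^d$ if and only if $d=4$ or $d=6$.
\end{cor}
\begin{proof}
For $d=2,\ldots,6$ the values of $s(Z_d)$ are $4,8,17,32,66$. For $d=7$ we have
$M = 126 < 2^7$, and $M$ at most doubles when $d$ increases by one.
\end{proof}

\section{Terminals of large degree}

So far only the members of $\cF$ have been labelled. By labelling further sets
we can treat a cube with pyramids attached to two opposite facets.

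\begin{thm} \label{thm:terminal}
For every $d \geq 2$ there is a $d$-dimensional normed space $X$ with
$v(X) \geq 2^d+2$.
\end{thm}
\begin{proof}
Let $X = \R \times \R^{d-1}$ with norm
\[ \|(t,u)\| = \max\Big\{ \|u\|_\infty,\ \frac{|t| + \|u\|_\infty}{2} \Big\}, \]
and let $S$ consist of the $2^d$ points of $\{-1,1\}^d$ together with $(2,0)$
and $(-2,0)$. These are unit vectors, so it suffices to show that
$\sigma(S \cup \{0\}) \geq 2^d+2$.

Put $E = \{\pm 1,\ldots,\pm(d-1)\}$ and index the coordinates of $Z_{2d-2}$ by
$E \cup \{*\}$. Send $(t,u)$ to the vector $x$ with
\[ x_* = t/2, \qquad x_i = u_i/2, \qquad x_{-i} = -u_i/2
   \qquad (1 \leq i \leq d-1). \]
This is a linear isometry from $X$ into $Z_{2d-2}$, so it is enough to prove
the lower bound there. Call $T \subseteq E$ a {\em transversal} if it contains
exactly one of $i$ and $-i$ for each $i$. The image of $S$ is $S_\cF$, where
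$\cF$ consists of $\{*\}$, $E$, and the sets $T$ and $T \cup \{*\}$ for all
transversals $T$.

For each transversal $T$, label $T$ and $T \cup \{*\}$ by themselves. If
$C \subseteq E$ properly contains a transversal, give $C$ the label $E$. If $C$
is properly contained in a transversal, give $C \cup \{*\}$ the label $\{*\}$.
Leave all other sets unlabelled. Every member of $\cF$ is now labelled by
itself, while $\emptyset$ and $E \cup \{*\}$ are unlabelled.

Consider a maximal chain, and let $D$ be its last set which does not contain
$*$. A subset of $E$ is labelled exactly when it contains a transversal. So the
labelled sets of the chain which omit $*$, if there are any, form a consecutive
run ending at $D$. Likewise, the labelled sets which contain $*$, if there are
any, form a consecutive run starting at $D \cup \{*\}$. This proves (L1). For
(L2) there are three possibilities in which some set is labelled.
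\begin{itemize}
\item Both runs occur. Then $D$ is a transversal, and the only labelled sets
  are $D$ and $D \cup \{*\}$.
\item Only the first run occurs. It consists of at most one transversal,
  followed by sets with label $E$.
\item Only the second run occurs. It consists of sets with label $\{*\}$,
  followed by at most one set of the form $T \cup \{*\}$.
\end{itemize}
The labelling is therefore admissible, and Theorem~\ref{thm:label}(a) completes
the proof.
\end{proof}

\section{Open problems}

Morgan's bound fails in dimensions four and six, and it is natural to ask where
else it fails. The first undecided case is $d=3$: can nine edges meet at a
Steiner point? Theorem~\ref{thm:exact} rules this out for the rhombic
dodecahedron.

A second question is whether \eqref{eq:morgan} fails in infinitely many
dimensions. The configuration of Theorem~\ref{thm:terminal} does not answer it.
Its comparability graph is connected, so the star is shortest only when its
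centre is a terminal.

Finally, the stars in Theorem~\ref{thm:counter} are not the only Steiner
minimal trees for their terminals. If $A \subset B$ are members of $\cF$, the
edge from $\one_B$ to $0$ can be exchanged for the edge from $\one_B$ to
$\one_A$. Is there a finite set in a $d$-dimensional normed space for which
{\em every} Steiner minimal tree has a vertex of degree greater than $2^d$?

\end{document}
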